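# A direct proof that dynamical comparison implies pure infiniteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Ma proved that a minimal, topologically free action with dynamical comparison and no invariant probability measure has a simple, purely infinite reduced crossed product. We derive both conclusions from one operator inequality. The only facts about the crossed product that we use are the density of finite sums and the faithfulness of the canonical expectation. The same inequality gives a short proof of Ma's extension to non-minimal actions.

## 1. The theorem and its earlier proofs

Let a discrete group $G$ act on a nonempty compact Hausdorff space $X$, and put $A=C(X)\rtimes_rG$.

For $K\subset X$ compact and $W\subset X$ open, write $K\prec W$ if there are open sets $V_1,\dots,V_n$ covering $K$ and elements $s_1,\dots,s_n\in G$ such that the sets $s_iV_i$ are pairwise disjoint subsets of $W$.

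The action has *dynamical comparison* [Ke] if $K\prec W$ whenever $W$ is nonempty and $K$ lies in an open set $V$ with $\mu(V)<\mu(W)$ for all invariant regular Borel probability measures $\mu$. It is *topologically free* if the fixed-point set of each $t\ne e$ has empty interior.

For positive $a,b\in A$, write $b\precsim a$ if $b$ is a norm limit of elements $r^*ar$ with $r\in A$. The algebra is *purely infinite* [KR, Definition 4.1] if it has no characters and $b\precsim a$ whenever $a,b\geq0$ and $b$ lies in the closed ideal generated by $a$.

**Theorem 1** (Ma [Ma1, Theorem 1.1]). *Suppose that the action is topologically free, has dynamical comparison, and has no invariant regular Borel probability measure. Then $A$ is simple and purely infinite.*

Ma also assumes that the action is minimal, which he notes is automatic, and that $G$ is countably infinite. We use neither assumption.

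### Earlier proofs

Laca and Spielberg [LS] proved the theorem for strong boundary actions, and Jolissaint and Robertson [JR] proved it for $n$-filling actions. Ma's proof constructs a scaling element, converts it into an isometry, and places the range projection in a hereditary subalgebra. It then follows the approximation argument of [LS].

The simplest earlier proof that I know is due to Gardella, Geffen, Kranz and Naryshkin [GGKN, Theorem 2.8]. It is a short deduction from three quoted results:

1. The Archbold–Spielberg theorem [AS] gives simplicity.
2. A lemma of Phillips [Ph, Lemma 7.9] gives, for each nonzero $a\geq0$, a nonzero $f\in C(X)_+$ with $f\precsim a$. Its proof uses a separate compression lemma [Ph, Lemma 7.8] and Cuntz comparison of spectral cut-downs.
3. A lemma of Kerr [Ke, Lemma 12.3] converts dynamical subequivalence into Cuntz subequivalence.

Versions for groupoids and inverse semigroups appear in [Ma2, KMP, ACHMT].

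### What is new

The theorems in this note are Ma's. The contribution is a proof of Theorem 1 that neither quotes nor reproves the three results above. It uses no scaling elements, hereditary subalgebras or properties of Cuntz comparison.

The idea is to approximate a positive element $a$ **from below** by a finite sum $c$, which need not be positive. The inequality $v^*av\geq v^*cv$ then holds for every $v$, whatever its norm, so there is no error to estimate. One application of comparison, to the whole space $X$, produces a $v$ for which $v^*cv$ is a strictly positive function.

Two ingredients are borrowed. Using topological freeness to remove off-diagonal terms is classical [AS, LS]. Sums like our $v$ occur in [JR, Lemma 1.5] and [Ma1, Lemma 3.2]. The argument of [JR] is the closest to ours. It controls the approximation error by the number of summands of $v$, which the $n$-filling hypothesis fixes in advance and comparison does not.

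Section 3 proves Ma's non-minimal theorem [Ma1, Theorem 1.3] from the same inequality. His separate result on type semigroups is not considered here.

## 2. Proof of Theorem 1

We use two basic properties of the reduced crossed product [BO, §4.1].

* The finite sums $\sum_t c_tu_t$ with $c_t\in C(X)$ form a dense $*$-subalgebra. Here the $u_t$ are the canonical unitaries, and $u_t^*fu_t=f\circ t$ for $f\in C(X)$.
* The map $\sum_tc_tu_t\mapsto c_e$ extends to a positive linear map $E\colon A\to C(X)$, and $E(a)\ne0$ for every nonzero $a\geq0$.

Let $a\in A$ be positive and nonzero. We find $v\in A$ with $v^*av\geq1$.

**Step 1: approximate from below.** Fix $0<\varepsilon<\|E(a)\|/2$. Choose a self-adjoint finite sum $c=\sum_{t\in T}c_tu_t$, with $e\in T$, within $\varepsilon$ of $a-\varepsilon1$. Then

$$a-2\varepsilon1\ \le\ c\ \le\ a. \tag{1}$$

Applying $E$ gives $c_e\geq E(a)-2\varepsilon$, so the open set $\{c_e>0\}$ is nonempty.

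**Step 2: use freeness.** Finitely many closed sets with empty interior cannot cover a nonempty open set. Hence some point of $\{c_e>0\}$ is moved by every $t\in T\setminus\{e\}$. Since $X$ is Hausdorff, this point has an open neighbourhood $W$ such that

$$c_e>0\ \text{ on }W,\qquad W\cap tW=\emptyset\ \text{ for }t\in T\setminus\{e\}. \tag{2}$$

**Step 3: use comparison.** There are no invariant measures, so comparison gives $X\prec W$. Let $V_i,s_i$ witness this, and let $(f_i)$ be a partition of unity subordinate to $(V_i)$. Put

$$h_i=f_i\circ s_i^{-1},\qquad v=\sum_i h_iu_{s_i}.$$

The $h_i$ are supported in the pairwise disjoint sets $s_iV_i\subset W$. By this and (2), the product

$$h_i\,c_tu_t\,h_j=c_t\,h_i\,(h_j\circ t^{-1})\,u_t$$

vanishes unless $t=e$ and $i=j$. Therefore

$$v^*av\ \geq\ v^*cv\ =\ \sum_i u_{s_i}^*\,h_i^2c_e\,u_{s_i}\ =\ \sum_i f_i^2\cdot(c_e\circ s_i). \tag{3}$$

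Wherever $f_i(x)\ne0$ we have $s_ix\in W$, and so $c_e(s_ix)>0$. The right side of (3) is thus a strictly positive continuous function on the compact space $X$. After rescaling $v$, we have $v^*av\geq1$.

**Conclusion.** The element $w=v(v^*av)^{-1/2}$ satisfies $w^*aw=1$. Every nonzero ideal contains a nonzero positive element, so $A$ is simple. Every $b\geq0$ equals $(wb^{1/2})^*a(wb^{1/2})$, so $b\precsim a$. Finally, $X$ is not a single point, because it has no invariant probability measure. Hence the simple algebra $A$ is not $\mathbb C$ and has no characters. $\blacksquare$

## 3. Non-minimal actions

We recall the hypotheses from [Ma1]. For $S\subset X$, write $GS=\bigcup_{t\in G}tS$.

* The action is *exact* if, for every invariant open set $\Omega$, the kernel of the restriction map $A\to C(X\setminus\Omega)\rtimes_rG$ is $C_0(\Omega)\rtimes_rG$. The latter is the closure of the finite sums with coefficients in $C_c(\Omega)$.

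* It has *paradoxical comparison* if, for every compact subset $F$ of a nonempty open set $W$, there are disjoint nonempty open sets $W_1,W_2\subset W$ with $F\prec W_1$ and $F\prec W_2$.

* It has the *uniform tower property* if the following holds for all nonempty open sets $O,U$ with $\overline O\subset U$ and all finite $T\subset G$. There are a nonempty closed set $F$ and an open set $W$, with $F\subset W\subset U$, such that the sets $tW$ $(t\in T)$ are pairwise disjoint and every closed invariant set meeting $O$ meets $F$.

In the last definition, the closed invariant set $X\setminus GW$ misses $F$. Hence $O\subset GW$.

**Theorem 2** (Ma [Ma1, Theorem 1.3]). *If the action is exact and has paradoxical comparison and the uniform tower property, then $A$ is purely infinite.*

Ma also assumes essential freeness, which we do not need separately. His proof shows that every nonzero positive function is properly infinite and that $E(a)\precsim a$ for all $a\geq0$. It then applies Sierakowski's theorem on separation of ideals [Si] and a criterion of Rørdam and Sierakowski [RS, Proposition 2.1]. We verify the definition directly and need none of these four steps.

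We do need one dynamical fact, which is part of [Ma1, Proposition 4.6]. The proof below keeps two elementary observations from [Ma1, Lemma 4.5]. It replaces Ma's binary tree of open sets by closure under unions.

**Lemma 3.** *Assume paradoxical comparison. If $W$ is nonempty and open and $K\subset GW$ is compact, then $K\prec W$.*

*Proof.* Each point of $K$ has a compact neighbourhood $L$ inside a single translate of $W$, and clearly $L\prec W$. Finitely many of these neighbourhoods cover $K$. So it suffices to show that $K_1\prec W$ and $K_2\prec W$ imply $K_1\cup K_2\prec W$.

Shrink the two witnessing covers so that each new set has its closure inside the corresponding old one. The union $M$ of the translated new sets is open and satisfies

$$K_1\prec M,\qquad K_2\prec M,\qquad \overline M\subset W.$$

Paradoxical comparison gives disjoint open sets $W_1,W_2\subset W$ with $\overline M\prec W_k$ for $k=1,2$.

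If $(V_i,s_i)$ witnesses $K_k\prec M$ and $(V'_j,t_j)$ witnesses $\overline M\prec W_k$, then $(V_i\cap s_i^{-1}V'_j,\ t_js_i)$ witnesses $K_k\prec W_k$. Since $W_1\cap W_2=\emptyset$, these two families together witness $K_1\cup K_2\prec W$. $\blacksquare$

*Proof of Theorem 2.* A character of $A$ would restrict on $C(X)$ to evaluation at a point. The relation $u_t^*fu_t=f\circ t$ forces this point to be fixed by $G$. But $X\prec W_1$ and $X\prec W_2$ for two disjoint open sets, and a fixed point would lie in both. So $A$ has no characters.

Let $a\geq0$ be nonzero, and let $b\geq0$ lie in the closed ideal generated by $a$. We show that $b\precsim a$.

**Reduction to a compact set.** Put $\Omega=G\{E(a)>0\}$. The image of $a$ in $C(X\setminus\Omega)\rtimes_rG$ is positive and has expectation $E(a)|_{X\setminus\Omega}=0$, so it is zero. The image of $b^{1/2}$ is then zero too. By exactness, $b^{1/2}$ is a limit of finite sums $d=\sum_t d_tu_t$ with $d_t\in C_c(\Omega)$.

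The set of elements $\precsim a$ is closed by definition. It therefore suffices to prove $d^*d\precsim a$ for each such $d$. Let $K\subset\Omega$ be a compact set containing the supports of the $d_t$.

**The inequality.** By compactness, there is $\varepsilon>0$ such that $O=\{E(a)>3\varepsilon\}$ is nonempty and $K\subset GO$. Choose $c$ and $T$ as in Step 1 for this $\varepsilon$. By (1), we have $\overline O\subset U:=\{c_e>0\}$.

The uniform tower property gives a nonempty open set $W$ satisfying (2) and $O\subset GW$. Thus $K\subset GW$, and Lemma 3 gives $K\prec W$.

Let $V_i,s_i$ witness this. Choose $f_i\in C(X)_+$ supported in $V_i$ with $\sum_if_i=1$ on $K$, and form $v$ as in Step 3. Computation (3) is unchanged. It gives $v^*av\geq g$, where $g\in C(X)_+$ is strictly positive on $K$.

Rescale $v$ so that $g\geq1$ on $K$. Then $(1-g)_+\,d=0$. Since $1\le g+(1-g)_+$, we obtain

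$$d^*d\ \le\ d^*gd\ \le\ (vd)^*a(vd).$$

**Conclusion.** We finish with the standard argument that $0\le p\le q$ implies $p\precsim q$. Take $p=d^*d$ and $q=(vd)^*a(vd)$. For $\delta>0$ put $r=(q+\delta1)^{-1/2}p^{1/2}$. Then $rr^*\le1$ and $p-r^*qr=\delta\,r^*r$. Hence

$$\|d^*d-(vdr)^*a(vdr)\|\le\delta .$$

Since $\delta$ is arbitrary, $d^*d\precsim a$. $\blacksquare$

## References

Numbered statements in [GGKN], [JR], [Ma1] and [Ph] refer to the arXiv versions.

[ACHMT] B. Armstrong, L. O. Clark, A. an Huef, D. Martínez and I. Tolich, *A dichotomy for inverse-semigroup crossed products via dynamical Cuntz semigroups*, arXiv:2601.07100.

[AS] R. J. Archbold and J. S. Spielberg, *Topologically free actions and ideals in discrete C\*-dynamical systems*, Proc. Edinburgh Math. Soc. 37 (1994).

[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

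[GGKN] E. Gardella, S. Geffen, J. Kranz and P. Naryshkin, *Classifiability of crossed products by nonamenable groups*, J. reine angew. Math. 797 (2023); arXiv:2201.03409.

[JR] P. Jolissaint and G. Robertson, *Simple purely infinite C\*-algebras and n-filling actions*, J. Funct. Anal. 175 (2000); arXiv:math/0004052.

[Ke] D. Kerr, *Dimension, comparison, and almost finiteness*, J. Eur. Math. Soc. 22 (2020).

[KMP] B. K. Kwaśniewski, R. Meyer and A. Prasad, *Type semigroups for twisted groupoids and a dichotomy for groupoid C\*-algebras*, arXiv:2502.17190.

[KR] E. Kirchberg and M. Rørdam, *Non-simple purely infinite C\*-algebras*, Amer. J. Math. 122 (2000).

[LS] M. Laca and J. Spielberg, *Purely infinite C\*-algebras from boundary actions of discrete groups*, J. reine angew. Math. 480 (1996).

[Ma1] X. Ma, *Comparison and pure infiniteness of crossed products*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1808.02404.

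[Ma2] X. Ma, *Purely infinite locally compact Hausdorff étale groupoids and their C\*-algebras*, arXiv:2001.03706.

[Ph] N. C. Phillips, *Large subalgebras*, arXiv:1408.5546.

[RS] M. Rørdam and A. Sierakowski, *Purely infinite C\*-algebras arising from crossed products*, Ergodic Theory Dynam. Systems 32 (2012); arXiv:1006.1304.

[Si] A. Sierakowski, *The ideal structure of reduced crossed products*, Münster J. Math. 3 (2010).
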